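\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{coro}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[subsubsection]{Remark}
\numberwithin{equation}{section}

\let\leq\leqslant \let\geq\geqslant \let\eps\varepsilon
\def\Q{\mathbf Q}\def\R{\mathbf R}\def\Z{\mathbf Z}\def\P{\mathbf P}
\def\AD{\mathbb A}
\def\cA{\mathscr A}\def\cB{\mathscr B}\def\bA{\bar{\mathscr A}}
\def\rH{\mathrm H}\def\rL{\mathrm L}\def\rO{\mathrm O}\def\rd{\mathrm d}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\DeclareMathOperator{\EP}{EP}\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Fr}{Fr}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\def\abs#1{\left\lvert#1\right\rvert}
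\def\norm#1{\left\|#1\right\|}
\def\theenumi{\alph{enumi}}\def\labelenumi{\theenumi)}

\title{Optimal error terms for volumes of adelic height balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the adelic volume asymptotics of Chambert-Loir and Tschinkel to
all smooth varieties over number fields, without cohomological hypothesis
and with an explicit power saving. Using the Riemann hypothesis for
Dedekind zeta functions, we show that the best error exponent valid over
all number fields is, for every variety, a threshold read off from the
boundary divisor. Over a fixed field, under a condition on the Albanese
varieties of the boundary, we determine the exact exponent in mean square.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rational points of bounded height on a variety with many symmetries can
often be counted by comparison with the volume $V(B)$ of a height ball in
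an adelic space; see, \emph{e.g.}, \cite{GMO,STBT}. Chambert-Loir and
Tschinkel computed these volumes in a general geometric setting. For a
smooth projective variety~$X$ with
$\rH^1(X,\mathscr O_X)=\rH^2(X,\mathscr O_X)=0$, they obtained
\[ V(B)=B^aP(\log B)+\rO(B^{a-\delta}), \]
with a polynomial~$P$ and an unspecified $\delta>0$
(\cite{CLT}, Theorem~1.3.1 and~\S4.4).

This paper removes the hypothesis on~$X$ and studies the true size of the
error. Some of the statements use the extended Riemann hypothesis:
\begin{quote}
(ERH)\quad No Dedekind zeta function vanishes for $\Re(s)>1/2$.
\end{quote}
A proof of (ERH) has just been announced by Liu \cite[Theorem~1.1]{Liu},
building on work of Alp\"oge and of OpenAI which is cited there. We have
not verified these preprints, so we mark every statement that depends
on~(ERH). All the others are unconditional.

\subsection{Tamagawa measures for arbitrary smooth varieties}

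Let $X$ be a smooth, projective, geometrically integral variety of
dimension~$n$ over a number field~$F$, with $X(\AD_F)\neq\varnothing$.
Let $\Delta=\sum_{\alpha\in\cA}D_\alpha$ be a nonzero reduced divisor
which has strict normal crossings over~$\bar F$, and let
$U=X\setminus\Delta$. (The normal crossings condition is no restriction,
see~\S\ref{sss.resolution}.) We write $(D_i)_{i\in\bA}$ for the geometric
components of~$\Delta$ and $F_\alpha$ for the field of definition of a
geometric component of~$D_\alpha$. We put $n_\alpha=[F_\alpha:\Q]$ and
$N=\sum n_\alpha$.

Fix adelic metrics on~$K_X$ and on the line bundles
$\mathscr O_X(D_\alpha)$; they are only assumed to be continuous. The
first one defines a measure $\tau_{X,v}$ on each $X(F_v)$.

Let $\Sigma$ be a finite set of places, containing the archimedean ones,
outside of which $X$ has good reduction. Let
$\rH^j=\rH^j(X_{\bar F},\Q_\ell)$ and let $\mathrm T$ be the quotient
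of~$\rH^2$ by the classes of divisors. Set $\kappa_v=1$ for
$v\in\Sigma$, and
\[ \kappa_v=\frac{\rL_v(1,\rH^1)\,\rL_v(2,\wedge^2\rH^1)}{\rL_v(2,\mathrm T)}
   \qquad(v\notin\Sigma), \]
where $\rL_v(s,W)=\det(1-q_v^{-s}\Fr_v\mid W)^{-1}$, $\Fr_v$ is a geometric
Frobenius element and $v\nmid\ell$. If $Y$ is the complement in~$X$ of a
union of some of the~$D_\alpha$, and $\bar\cB$ is the set of geometric
components of $X\setminus Y$, we define a virtual Artin representation by
\[ \EP(Y)=[\Q^{\bar\cB}]-[\NS(X_{\bar F})_\Q]. \]
Its local factors at archimedean places are taken to be~$1$.

\begin{theo}\label{th.measure}
The numbers $c_v(Y)=\rL_v(1,\EP(Y))\,\kappa_v$ are positive and form a
family of convergence factors. More precisely, for any model~$\mathscr Y$
of~$Y$,
\[ c_v(Y)\,\tau_{X,v}(\mathscr Y(\mathfrak o_v))=1+\rO(q_v^{-3/2}). \]
\end{theo}

We thus get a Radon measure on $Y(\AD_F)$,
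\[ \tau_Y=\rL^*(1,\EP(Y))^{-1}\prod_v c_v(Y)\,\tau_{X,v}, \]
where $\rL^*$ is the leading Laurent coefficient. A change of~$\Sigma$
multiplies all the~$\tau_Y$ by one and the same constant. If
$\rH^1(X,\mathscr O_X)=\rH^2(X,\mathscr O_X)=0$, then $\kappa_v=1$ and we
recover the measures of~\cite{peyre} and~\cite{CLT}. For an abelian
variety, $c_v(X)$ is the factor $\rL_v(1,\rH^1)$ used by
Bloch~\cite{bloch}.

\subsection{Asymptotics of adelic volumes}

Let $L=\sum\lambda_\alpha D_\alpha$ and $D=\sum d_\alpha D_\alpha$ be
$\R$-divisors, with $\lambda_\alpha>0$ and $d_\alpha$ arbitrary. Let
$\mathsf f_\alpha$ be the canonical section of $\mathscr O_X(D_\alpha)$.
On $U(\AD_F)$ we have the height
$H_L=\prod_v\prod_\alpha\norm{\mathsf f_\alpha}_v^{-\lambda_\alpha}$, and
likewise~$H_D$. Let $\tau_{(X,D)}=H_D\,\tau_U$ and
\[ V(B)=\tau_{(X,D)}(\{H_L\leq B\}),\qquad
   Z(s)=\int_{U(\AD_F)}H_L^{-s}\,\rd\tau_{(X,D)}. \]
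The answers are expressed by means of the affine functions and thresholds
\[ s_\alpha=s_\alpha(s)=\lambda_\alpha s-d_\alpha+1,\qquad
   a_t=\max_{\alpha\in\cA}\frac{d_\alpha-1+t}{\lambda_\alpha}\quad(t\geq0). \]
Thus $a_t$ is the least real number at which all $s_\alpha$ are~$\geq t$.
Let $\cA_t$ be the set of~$\alpha$ which attain the maximum. The exponent
of the main term is~$a_1$; that of the error term will be~$a_{1/2}$.

\begin{theo}\label{th.volume}
The integral $Z(s)$ converges for $\Re(s)>a_1$ and extends meromorphically
to $\Re(s)>a_{1/2}$, with poles among the $d_\alpha/\lambda_\alpha$. Let
$M(B)$ be the sum of the residues of $Z(s)B^s/s$ in this half-plane, and
let $\eps>0$.
\begin{enumerate}
\item One has $V(B)=M(B)+\rO(B^{a_1-\delta+\eps})$, with
$\delta=\frac6{N+6}(a_1-a_{1/2})$.
\item Under \textup{(ERH)}, one has $V(B)=M(B)+\rO(B^{a_{1/2}+\eps})$.
\item Let $b=\#\cA_1$, $E=a_1L-D$ and $Y=X\setminus\abs E$. If $a_1>0$,
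then
\[ V(B)\sim\frac{\prod_{\alpha\in\cA_1}\lambda_\alpha^{-1}}{a_1\,(b-1)!}\,
   B^{a_1}(\log B)^{b-1}\int_{Y(\AD_F)}H_E^{-1}\,\rd\tau_Y, \]
and the integral is finite and positive.
\end{enumerate}
\end{theo}

When $E\neq0$, the constant differs from the one printed in~\cite{CLT};
see Remark~\ref{rem.constant}. Measures on the complement of~$E$ already
occur in~\cite{BT}.

Euler products of Igusa integrals, normalized by their constant terms,
were continued past their abscissa of convergence by Ono~\cite{ono},
du~Sautoy and Grunewald~\cite{dSG}, and Derakhshan \cite[\S14]{der}. No
vanishing of cohomology is needed there, and the existence of
\emph{some} power saving is in the line of those results. For a smooth
plane curve, Ono already gains a strip of width~$1/2$, and
du~Sautoy~\cite{dS} goes further for elliptic curves. Our main concern
is whether the exponent can be improved.

\subsection{Optimality of the exponent}

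Call \emph{main term} any finite sum $M(x)=\sum x^{\rho}P_\rho(\log x)$,
with complex exponents~$\rho$ and polynomials~$P_\rho$. Let
$\theta_\infty$, resp.~$\theta_2$, be the infimum of the real
numbers~$\sigma$ such that, for some main term~$M$,
\[ V(x)-M(x)=\rO(x^\sigma),\quad\text{resp.}\quad
   \int_1^\infty\abs{V(x)-M(x)}^2x^{-2\sigma}\,\frac{\rd x}x<\infty. \]
Clearly $\theta_2\leq\theta_\infty$.

We say that the height has a \emph{plateau} if, for every place~$v$, the
function $\prod_\alpha\norm{\mathsf f_\alpha}_v^{\lambda_\alpha}$ is
constant on a subset of $U(F_v)$ of positive measure. This is automatic
where the metrics come from a model. At the finitely many other places it
can be achieved by modifying a metric on a small open set. It holds for
the usual height on an affine variety containing the origin.

\begin{theo}\label{th.lower}
If the height has a plateau, then
\[ \theta_2\geq a_{1/2}-\frac1h,\qquad\text{where}\quad
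   h=\sum_{\alpha\in\cA_{1/2}}n_\alpha\lambda_\alpha. \]
\end{theo}

This theorem is unconditional and assumes nothing on the cohomology
of~$X$ or of the~$D_\alpha$. An extension $F'/F$ of the ground field
leaves $a_{1/2}$ unchanged and multiplies~$h$ by $[F':F]$. Together with
Theorem~\ref{th.volume}, this gives:

\begin{coro}\label{cor.optimal}
Assume \textup{(ERH)}. For every triple $(X,D,L)$, the supremum
of~$\theta_\infty$ over all finite extensions of~$F$ and all adelic
metrics is equal to~$a_{1/2}$.
\end{coro}

\subsection{The error term in mean square}

Over a fixed field, one can be more precise. The function
\[ \mu(\sigma)=\sum_{\alpha\in\cA}n_\alpha\max\big(0,\tfrac12-s_\alpha(\sigma)\big) \]
is strictly decreasing on $(-\infty,a_{1/2}]$ and vanishes at~$a_{1/2}$.
Define $\beta$ by
\[ \mu(\beta)=\tfrac12. \]
For example, if $L=D=\Delta$, then $a_1=1$, $a_{1/2}=\frac12$ and
$\beta=\frac12-\frac1{2N}$.

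Put $s_i=s_\alpha$ when $D_i$ is a geometric component of~$D_\alpha$. Let
$a_*$ be the least real number at which $s_i\geq0$ for all $i\in\bA$ and
$s_i+s_j\geq\frac12$ for all $i\neq j$. Since
$\sum_{i\in\bA}\max(0,\frac12-s_i(\beta))=1/(2[F:\Q])$, we have
\[ a_0\leq a_*\leq\beta<a_{1/2}, \]
and $a_*<\beta$ when $F\neq\Q$.

\begin{theo}\label{th.square}
Assume \textup{(ERH)}. Assume also that the restriction map
$\rH^1(X_{\bar F},\mathscr O)\to\rH^1(D_i,\mathscr O)$ is bijective for
every $i\in\bA$ such that $s_i(\beta)<\frac12$.
\begin{enumerate}
\item The function~$Z$ is meromorphic for $\Re(s)>\beta$, with finitely
many poles, all real, and $\theta_2\leq\beta$.
\item If the height has a plateau, then $\theta_2=\beta$.
\item Suppose that $\beta>a_*$ and that $s_\alpha(\beta)\neq\frac12$ for
all~$\alpha$. Then $Z$ is meromorphic near $\Re(s)\geq\beta$. If
$M_\beta(x)$ is the sum of the residues of $Z(s)x^s/s$ in this closed
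half-plane, the limit
\[ \lim_{B\to\infty}\frac1{\log B}\int_1^B
   \Big(\frac{V(x)-M_\beta(x)}{x^\beta}\Big)^2\,\frac{\rd x}x \]
exists. It is positive if and only if the height has a plateau.
\end{enumerate}
\end{theo}

The hypothesis on $\rH^1$ holds when $X_{\bar F}$ and the~$D_i$ are
rational, as for toric varieties and wonderful compactifications. By the
Lefschetz theorem, it also holds for any~$X$ of dimension~$\geq3$ when
the~$D_i$ are ample. The models for Theorem~\ref{th.square} are the
mean square results in the Piltz divisor problem
(\cite{tit}, Chapters~XII and~XIII, and \cite{tong}).

Two questions remain open. We do not prove that $\theta_\infty=\beta$ in
case~b); this would contain the Dirichlet divisor problem. Nor can we
drop the hypothesis on~$\rH^1$; this would continue the L-functions of
arbitrary pointed curves past their abscissa of absolute convergence.
Both implications are explained in Section~\ref{sec.examples}.

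\subsection*{Roadmap of the paper}

Tamagawa measures are constructed in Section~\ref{sec.measures}. In
Section~\ref{sec.igusa}, we factor $Z(s)$ in the half-plane
$\Re(s)>a_*$ in terms of the geometry of~$\Delta$.
Section~\ref{sec.volumes} contains the volume estimates. The lower bounds
come from the zeros of the functions $\zeta_{F_\alpha}(s_\alpha)$: almost
all of them are zeros of~$Z$, and they are too numerous for a function in
a Hardy space. Section~\ref{sec.examples} gives examples, and the
Appendix collects the Tauberian and mean value theorems that we use.

\section{Metrics and Tamagawa measures}\label{sec.measures}

\subsection{Conventions}

\subsubsection{Good places}
For adelic metrics and the measures~$\tau_{X,v}$ we follow
\cite[\S2]{CLT}. For $A\subset\bA$, let $D_A=\bigcap_{i\in A}D_i$, with
$D_\varnothing=X_{\bar F}$. Choose a finite Galois extension of~$F$ over
which all geometric components of all the~$D_A$ are defined. Fix a finite
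set of places $S\supset\Sigma$, containing the places which ramify in this
extension, such that the following holds for $v\notin S$. The
ring~$\mathfrak o_v$ has measure~$1$; the metrics come from a smooth
projective model~$\mathscr X$ on which $\Delta$ becomes a relative strict
normal crossings divisor after an \'etale base change; and
$\mathscr U(k_v)\neq\varnothing$. We may enlarge~$S$ at will.

For $v\notin S$, write $q=q_v$ and $\Fr=\Fr_v$. If $A$ is stable
under~$\Fr$, let $\delta_A=q^{\#A-n}\,\#\mathscr D_A(k_v)$, and let $r_A$
be the number of components of~$D_A$ fixed by~$\Fr$. By the trace formula,
Poincar\'e duality and Deligne's theorem~\cite{deligne},
\begin{equation}\label{eq.weil}
 \delta_A=\sum_{j\geq0}(-1)^jq^{-j}\tr(\Fr\mid\rH^j(D_A,\Q_\ell)).
\end{equation}
The term of index~$j$ is $\rO(q^{-j/2})$, and that of index~$0$ is~$r_A$.
Implied constants never depend on~$v$.

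\subsubsection{Boundaries without normal crossings}\label{sss.resolution}
Suppose that $\Delta$ is an arbitrary reduced divisor. Let
$\pi\colon X'\to X$ be a log resolution which is an isomorphism over~$U$.
Define $L'=\pi^*L$ and $K_{X'}+D'=\pi^*(K_X+D)$, and pull back the
metrics. The height and the local measures on~$U$ are unchanged, so our
theorems apply to $(X',D',L')$. This is why we allow $d_\alpha\leq0$.

\subsection{Convergence factors}

\begin{proof}[Proof of Theorem~\ref{th.measure}]
By~\cite{deligne}, the characteristic polynomial of~$\Fr_v$ on~$\rH^j$ has
integer coefficients, is independent of~$\ell$, and has roots of absolute
value~$q_v^{j/2}$. Hence each factor of~$\kappa_v$ is positive and
independent of~$\ell$. The Artin factor is positive as well.

Let $v\notin S$, and write $t(W)=\tr(\Fr\mid W)$. For almost all~$v$,
Weil's formula and~\eqref{eq.weil} give
\[ \tau_{X,v}(\mathscr Y(\mathfrak o_v))=q^{-n}\#\mathscr Y(k_v)
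   =1-\frac{t(\rH^1)}q+\frac{t(\rH^2)}{q^2}-\frac{t(\Q^{\bar\cB})}q
    +\rO(q^{-3/2}). \]
On the other hand,
$\rL_v(1,\rH^1)^{-1}=1-t(\rH^1)/q+t(\wedge^2\rH^1)/q^2+\rO(q^{-3/2})$, and
$t(\rH^2)=q\,t(\NS)+t(\mathrm T)$. Therefore
\[ \rL_v(1,\rH^1)\,\tau_{X,v}(\mathscr Y(\mathfrak o_v))
   =1+\frac{t(\mathrm T)-t(\wedge^2\rH^1)}{q^2}-\frac{t(\EP(Y))}q
    +\rO(q^{-3/2}). \]
The two middle terms are $\rO(1/q)$. Up to $\rO(q^{-2})$, they are
cancelled by the three remaining factors of~$c_v(Y)$.
\end{proof}

\begin{rema}
If $\rH^1(X,\mathscr O_X)\neq0$, no family of the form $1+\rO(1/q_v)$, and
in particular no family of Artin factors at $s=1$, is a family of
convergence factors. Otherwise there would be a constant~$C$ such that
$\abs{\tr(\Fr_v\mid\rH^1)}\leq C$ outside a set of places of Dirichlet
density~$0$. But the set of $g\in\Gal(\bar F/F)$ whose trace on~$\rH^1$ is
not in $\Z\cap[-C,C]$ is open. It is nonempty, since the traces of the
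powers of a Frobenius element are unbounded. This contradicts
Chebotarev's theorem.
\end{rema}

\section{Adelic Igusa integrals}\label{sec.igusa}

\subsection{The Mellin transform}\label{ss.mellin}

Rescaling one metric by a constant affects none of our statements, so we
assume from now on that $H_L\geq1$. The local integrals
\[ I_v(s)=\int_{X(F_v)}\prod_\alpha\norm{\mathsf f_\alpha}_v^{s_\alpha-1}\,
   \rd\tau_{X,v} \]
converge absolutely for $\Re(s)>a_0$. For smooth metrics this is
\cite[Lemma~4.1.1]{CLT}, and any two metrics have a bounded ratio. By
definition,
\begin{equation}\label{eq.product}
 Z(s)=\rL^*(1,\EP(U))^{-1}\prod_v c_v(U)I_v(s)
\end{equation}
wherever the product converges absolutely. For $v\notin S$, put
$u_v=q^{-n}\#\mathscr U(k_v)$ and
\[ G_v(s)=u_v^{-1}I_v(s)\prod_\alpha\zeta_{F_\alpha,v}(s_\alpha)^{-1}. \]
For finite $v\in S$, put
$G_v(s)=\prod_\alpha\zeta_{F_\alpha,v}(s_\alpha)^{-1}$. Let $G=\prod G_v$.
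By Theorem~\ref{th.measure}, there is a constant $c>0$ such that
\begin{equation}\label{eq.first}
 Z(s)=Z_S(s)\,G(s)\prod_\alpha\zeta_{F_\alpha}(s_\alpha),
 \qquad Z_S(s)=c\prod_{v\in S}I_v(s).
\end{equation}
For $\Re(s)>a_0$ we can write $Z_S(s)=\int e^{-sy}\,\rd\nu(y)$, where
$\nu$ is a nonzero positive measure on $[0,\infty)$. In particular, $Z_S$
is holomorphic there, and bounded on every smaller half-plane. The
measure~$\nu$ is a convolution of measures indexed by~$S$. It has an atom
if and only if each of them has one, that is, if and only if the height
has a plateau. In that case $V$ has a jump.

\subsection{The case of good reduction}

Let $v\notin S$. For $C\subset\bA$, put $s_C=\sum_{i\in C}s_i$ and
$\lambda_C=\sum_{i\in C}\lambda_i$, where $\lambda_i$ is the slope
of~$s_i$. If $C$ is stable under~$\Fr$, let $o(C)$ be its number of
orbits, and let
\[ \gamma_C=\sum_{A\subset C\text{ stable}}(-1)^{o(C\setminus A)}\,r_A. \]

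\begin{lemm}\label{lem.local}
One has $G_v(s)=1+\sum_Cg_{v,C}\,q^{-s_C}$, where $C$ runs over the
nonempty stable subsets of~$\bA$ and
\begin{align*}
 g_{v,\{i\}}&=\frac{\tr(\Fr\mid\rH^1)-\tr(\Fr\mid\rH^1(D_i,\Q_\ell))}q
   +\rO(q^{-1})=\rO(q^{-1/2}),\\
 g_{v,C}&=\gamma_C+\rO(q^{-1/2})\qquad(\#C\geq2).
\end{align*}
\end{lemm}

\begin{proof}
For an orbit~$O$ of~$\Fr$ in~$\bA$, let $T_O=q^{-s_O}$ and
$y_O=(q^{\#O}-1)/(q^{s_O}-1)$. Denef's formula (\cite{denef}, in the form
of \cite[Proposition~4.1.7]{CLT}) states that
\[ I_v(s)=q^{-n}\sum_{\xi\in\mathscr X(k_v)}\ \prod_{O\subset A(\xi)}y_O, \]
where $A(\xi)$ is the set of components passing through~$\xi$. Write
$y_O=1+(y_O-1)$ and expand. Since $y_O-1=(q^{\#O}T_O-1)/(1-T_O)$ and
$\prod_\alpha\zeta_{F_\alpha,v}(s_\alpha)^{-1}=\prod_O(1-T_O)$, we get
\[ u_vG_v(s)=\sum_{A\text{ stable}}\delta_A
   \prod_{O\subset A}(T_O-q^{-\#O})\prod_{O\not\subset A}(1-T_O). \]
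This is a polynomial of degree~$\leq1$ in each~$T_O$. Its constant term
is~$u_v$, by inclusion--exclusion. The coefficient of
$\prod_{O\subset C}T_O$ is
\[ \sum_{A\subset C\text{ stable}}(-1)^{o(C\setminus A)}\delta_A+\rO(q^{-1}). \]
For $C=\{i\}$ this is $\delta_{\{i\}}-\delta_\varnothing+\rO(q^{-1})$. We
conclude by~\eqref{eq.weil} and the estimate $u_v=1+\rO(q^{-1/2})$.
\end{proof}

In particular, $G_v(s)=1+\rO(q^{-1/2})$ uniformly for $\Re(s)\geq a_*$. We
enlarge~$S$ so that $\abs{G_v(s)-1}\leq\frac12$ there for all $v\notin S$.

\subsection{Factorization}

We now extract L-functions from~$G$, by a classical method for which
see~\cite{alberts}. For $\alpha\in\cA$, let $D_i$ be a geometric component
of~$D_\alpha$ defined over~$F_\alpha$, and set
\[ \Lambda_\alpha(z)=\prod_w\frac{\rL_w(z,\rH^1)}{\rL_w(z,\rH^1(D_i,\Q_\ell))}, \]
where $w$ runs over the places of~$F_\alpha$ not above~$S$. This product
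converges absolutely for $\Re(z)>3/2$. If
$\rH^1(X_{\bar F},\mathscr O)\to\rH^1(D_i,\mathscr O)$ is bijective, then so
is the restriction map on $\ell$-adic $\rH^1$, by Hodge theory, and
$\Lambda_\alpha=1$.

\begin{prop}\label{prop.factor}
There are finitely many number fields~$K_j$, signs $e_j=\pm1$ and subsets
$C_j\subset\bA$ with $\#C_j\geq2$, such that
\[ G(s)=\Phi(s)\prod_\alpha\Lambda_\alpha(s_\alpha+1)
        \prod_j\zeta_{K_j}(s_{C_j})^{e_j}\qquad(\Re(s)>a_{1/2}). \]
Here $\Phi=\prod\Phi_v$, and each $\Phi_v$ is a power series in the
$q_v^{-s_\alpha}$ which converges absolutely for $\Re(s)>a_0$. For every
$\eta>0$, the product $\Phi$ converges uniformly on $\Re(s)\geq a_*+\eta$,
and $\Phi^{\pm1}$ is bounded there. Consequently, $G^{\pm1}$ is holomorphic
and bounded for $\Re(s)\geq a_{1/2}+\eta$.
\end{prop}

\begin{proof}
Let $\mathscr T$ be the set of triples $(C,A,W)$, where
$A\subset C\subset\bA$, $\#C\geq2$, and $W$ is a component of~$D_A$. Let
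$\mathscr T'$ be the set of such triples endowed with one of the two
generators of $\det\Z^{C\setminus A}$. These are finite Galois sets. Give
an element of~$\mathscr T'$ the sign $(-1)^{\#(C\setminus A)}$, and an
element of~$\mathscr T$ the opposite sign.

Consider a triple fixed by~$\Fr$, and let $\epsilon$ be the signature
of~$\Fr$ on $C\setminus A$. The number of fixed points of~$\mathscr T'$
above it is $1+\epsilon$, and
$(-1)^{\#(C\setminus A)}\epsilon=(-1)^{o(C\setminus A)}$. Hence $\gamma_C$
is the signed number of fixed points of $\mathscr T\sqcup\mathscr T'$
above~$C$. Let $j$ run over the Galois orbits in
$\mathscr T\sqcup\mathscr T'$. Choose a point in each, and let $K_j$ be its
field of definition, $e_j$ its sign and $C_j$ its first component. The
fixed points of~$\Fr$ in the orbit~$j$ correspond to the places of~$K_j$
of degree~$1$ over~$v$.

Suppose that $\Re(s)\geq a_*+\eta$. There is $\eta'>0$ such that
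$\Re(s_i)\geq\eta'$ for all~$i$ and $\Re(s_C)\geq\frac12+\eta'$ for
$\#C\geq2$. For $v\notin S$, the preceding discussion gives
\[ \sum_je_j\log\zeta_{K_j,v}(s_{C_j})
   =\sum_{\#C\geq2}\gamma_C\,q^{-s_C}+\rO(q^{-1-\eta'}). \]
Similarly, the $i\in\bA$ fixed by~$\Fr$ correspond to the places of the
fields~$F_\alpha$ of degree~$1$ over~$v$. The logarithm of the factor
at~$v$ of $\prod\Lambda_\alpha(s_\alpha+1)$ is therefore
\[ \sum_{i\text{ fixed}}
   \big(\tr(\Fr\mid\rH^1)-\tr(\Fr\mid\rH^1(D_i,\Q_\ell))\big)\,q^{-1-s_i}
   +\rO(q^{-1-\eta'}). \]
By Lemma~\ref{lem.local}, the sum of these two expressions is
$\log G_v(s)+\rO(q^{-1-\eta'})$. So the quotient~$\Phi_v$ of~$G_v$ by these
local factors satisfies $\log\Phi_v=\rO(q^{-1-\eta'})$. For $v\in S$,
$\Phi_v$ is a quotient of local zeta factors at points of positive real
part. This proves the assertions on~$\Phi$. The last one follows, since
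$\Re(s_\alpha+1)>\frac32$ and $\Re(s_{C_j})>1$ when $\Re(s)>a_{1/2}$.
\end{proof}

In general, no continuation of~$G$ to the line $\Re(s)=a_{1/2}$ is known.
The next lemma, in the tradition of Hadamard and de~la~Vall\'ee Poussin,
will serve as a substitute.

\begin{lemm}\label{lem.poles}
If $G$ extends meromorphically to a neighborhood of the line
$\Re(s)=a_{1/2}$, it has only finitely many poles on this line.
\end{lemm}

\begin{proof}
We have $s_C(a_{1/2})\geq\#C/2$. By Lemma~\ref{lem.local}, there are
uniformly bounded numbers $b_{v,C}$ such that, for $\Re(z)>0$,
\[ \log G(a_{1/2}+z)=\sum_{C\neq\varnothing}\sum_{v\notin S}
   b_{v,C}\,q_v^{-1-\lambda_Cz}+\rO(1). \]
Suppose that $a_{1/2}+it_1,\dots,a_{1/2}+it_r$ are distinct poles. When
$\eps\to0^+$, we get
\[ r\log\frac1\eps-\rO(1)\leq\sum_{k=1}^r\log\abs{G(a_{1/2}+\eps+it_k)}
   \leq c\sum_C\sum_vq_v^{-1-\lambda_C\eps}
   \Big|\sum_{k=1}^rq_v^{-i\lambda_Ct_k}\Big|+\rO(1), \]
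with $c$ independent of~$r$. Since $\zeta_F$ does not vanish on
$\Re(s)=1$, the sum $\sum_vq_v^{-1-\eps-it}$ stays bounded for fixed
$t\neq0$; for $t=0$, it is $\log(1/\eps)+\rO(1)$. By the Cauchy--Schwarz
inequality, each sum over~$v$ above is at most
$(\sqrt r+\mathrm o(1))\log(1/\eps)$. Hence $\sqrt r\leq c\,2^{\#\bA}$.
\end{proof}

\section{Volume estimates}\label{sec.volumes}

We use the following facts about a number field~$K$ of degree~$m$.
\begin{itemize}
\item One has $\zeta_K(z)\ll\abs{\Im z}^{m/6+\eps}$ for
$\Re(z)\geq\frac12$ and $\abs{\Im z}\geq1$. This is Heath-Brown's
bound~\cite{HB}, extended by the Phragm\'en--Lindel\"of principle.
\item The number of zeros with $0\leq\Re(z)\leq1$ and $0<\Im(z)\leq T$ is
$\frac m{2\pi}T\log T+c_KT+\rO(\log T)$ \cite[Theorem~5.8]{IK}.
\item By the functional equation, for $u$ in a compact set and $t\geq1$,
\begin{equation}\label{eq.fe}
 \abs{\zeta_K(u+it)}=\big(\abs{\operatorname{disc}K}(t/2\pi)^m\big)^{1/2-u}
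 \abs{\zeta_K(1-u+it)}\,(1+\rO(1/t)).
\end{equation}
\item Under (ERH), $\zeta_K(z)^{\pm1}\ll\abs{\Im z}^\eps$ for
$\Re(z)\geq\frac12+\eps$ and $\abs{\Im z}\geq1$ \cite[Theorem~5.19]{IK}.
By~\eqref{eq.fe} and convexity, one then has
$\zeta_K(u+it)\ll\abs t^{m\max(0,1/2-u)+\eps}$ for $u$ in a compact set
and $\abs t\geq1$.
\end{itemize}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem~\ref{th.volume}]
Formula~\eqref{eq.first} and Proposition~\ref{prop.factor} give the
convergence and the continuation of~$Z$. They also give
$Z(s)\ll\abs{\Im s}^{k+\eps}$ for $\Re(s)\geq a_{1/2}+\eps$ and
$\abs{\Im s}$ large, with $k=N/6$ in general and $k=0$ under~(ERH).
Assertions a) and~b) now follow from Proposition~\ref{prop.tauber}.

For~c), observe that $\EP(U)-\EP(Y)$ is the permutation representation
whose L-function is $\prod_{\alpha\in\cA_1}\zeta_{F_\alpha}$. Moreover,
$s_\alpha(a_1)=1$ for $\alpha\in\cA_1$, and $s_\alpha(a_1)>1$ otherwise.
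Divide~\eqref{eq.product} by
$\prod_{\alpha\in\cA_1}\zeta_{F_\alpha}(s_\alpha)$. The resulting Euler
product converges absolutely and uniformly near $s=a_1$, where its factor
at~$v$ is $c_v(Y)I_v(a_1)>0$. Consequently,
\[ \lim_{s\to a_1}(s-a_1)^bZ(s)
   =\prod_{\alpha\in\cA_1}\lambda_\alpha^{-1}\cdot
    \rL^*(1,\EP(Y))^{-1}\prod_vc_v(Y)I_v(a_1). \]
The integrand of $I_v(a_1)$ is the local factor of~$H_E^{-1}$, so the
right-hand side is
$\prod\lambda_\alpha^{-1}\int_{Y(\AD_F)}H_E^{-1}\,\rd\tau_Y$. The other
poles of $Z(s)/s$ are smaller than~$a_1$, and c) follows from~a).
\end{proof}

\begin{rema}\label{rem.constant}
In~\cite{CLT} the constant is written with
$\int_{X(\AD_F)}H_E^{-1}\,\rd\tau_X$. This is correct when $E=0$.
Otherwise that integral vanishes: the ratio $c_v(X)/c_v(Y)$ is the inverse
of the local factor at $s=1$ of a nonempty product of Dedekind zeta
functions, so $\prod_vc_v(X)I_v(a_1)$ diverges to~$0$.
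\end{rema}

\subsection{Lower bounds}

Let $\mathcal H^2_\sigma$ be the Hardy space of holomorphic functions on
$\Re(s)>\sigma$ whose $L^2$-norms on vertical lines are bounded. We recall
two theorems \cite[Chapter~11]{duren}. By the Paley--Wiener theorem, the
map $\psi\mapsto\int_1^\infty\psi(x)x^{-s-1}\,\rd x$ is an isomorphism from
$L^2([1,\infty),x^{-2\sigma-1}\rd x)$ onto~$\mathcal H^2_\sigma$. By the
theorem of F.~Riesz, if $f\in\mathcal H^2_\sigma$ is nonzero and
$\mathcal B$ is the Blaschke product formed with some of its zeros, then
$f/\mathcal B\in\mathcal H^2_\sigma$.

\begin{lemm}\label{lem.hardy}
If $\sigma>\theta_2$, then $Z$ extends meromorphically to $\Re(s)>\sigma$.
Moreover, there is a rational function~$R$, with $R(s)\sim1/s$ at
infinity, such that $RZ\in\mathcal H^2_\sigma$.
\end{lemm}

\begin{proof}
Let $M$ be a main term as in the definition of~$\theta_2$. For $\Re(s)$
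large, $\int_1^\infty V(x)x^{-s-1}\,\rd x=Z(s)/s$, and
$\int_1^\infty M(x)x^{-s-1}\,\rd x=P_1(s)/P_2(s)$, where $P_2$ is a monic
polynomial of some degree~$d$ and $\deg P_1<d$. Thus
$Z(s)/s-P_1/P_2\in\mathcal H^2_\sigma$. Multiply by the bounded function
$P_2(s)(s-\sigma+1)^{-d}$. Since $P_1(s)(s-\sigma+1)^{-d}$ belongs
to~$\mathcal H^2_\sigma$, we can take $R(s)=P_2(s)(s-\sigma+1)^{-d}/s$.
\end{proof}

\begin{prop}\label{prop.blaschke}
Assume that the height has a plateau. Let $\sigma>\theta_2$ and let
$\cB\subset\cA$ be such that $s_\alpha(\sigma)<\frac12$ for
$\alpha\in\cB$. Collect, with multiplicities, the zeros of the functions
$\zeta_{F_\alpha}(s_\alpha)$, $\alpha\in\cB$, at which
$\Re(s_\alpha)\geq\frac12$. Suppose that, with finitely many exceptions,
$Z$ vanishes at these points to at least the same total order. Then
\[ \varrho\sum_{\alpha\in\cB}n_\alpha\big(\tfrac12-s_\alpha(\sigma)\big)
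   \leq\tfrac12, \]
with $\varrho=\frac12$ in general and $\varrho=1$ under \textup{(ERH)}.
\end{prop}

\begin{proof}
Let $\mathcal B$ be the Blaschke product for $\Re(s)>\sigma$ formed with
all but finitely many of these zeros, so that
$RZ/\mathcal B\in\mathcal H^2_\sigma$. We estimate~$\mathcal B$ at
$s=\sigma+x+it$, for $x$ large and fixed and $t\to+\infty$. The factor
attached to a zero $\sigma+y+i\gamma$ has squared modulus
$1-4xy/((x+y)^2+(t-\gamma)^2)$. Hence
\[ -\log\abs{\mathcal B(s)}\geq\sum\frac{2xy}{(x+y)^2+(t-\gamma)^2}. \]
The zeros coming from~$\alpha$ satisfy $y_\alpha\leq y\leq y^*$, where
$y_\alpha=(\frac12-s_\alpha(\sigma))/\lambda_\alpha$ and $y^*$ is a
constant. Put $r=x+y^*$.

The nontrivial zeros of $\zeta_{F_\alpha}(s_\alpha)$ with ordinate in
$(0,T]$ number $\frac{n_\alpha\lambda_\alpha}{2\pi}T\log T+c'T+\rO(\log T)$.
The function $\gamma\mapsto r/(r^2+(t-\gamma)^2)$ has integral~$\pi$ and
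total variation~$2/r$. Partial summation over all these zeros with
$\abs{\gamma-t}\leq t/2$ therefore gives
\[ \sum\frac r{r^2+(t-\gamma)^2}
   \geq\Big(\frac{n_\alpha\lambda_\alpha}2-\frac cr\Big)\log t
   \qquad(t\geq t_0(r)), \]
with $c$ independent of~$r$. Among the zeros of a given ordinate, a
proportion at least~$\varrho$ satisfies $\Re(s_\alpha)\geq\frac12$, by the
functional equation. So, for $t$ large,
\[ -\log\abs{\mathcal B(s)}\geq\varrho\sum_{\alpha\in\cB}
   \frac{2xy_\alpha}r\Big(\frac{n_\alpha\lambda_\alpha}2-\frac cr\Big)\log t. \]
When $x\to\infty$, the coefficient of $\log t$ tends to
$m_0=\varrho\sum n_\alpha(\frac12-s_\alpha(\sigma))$.

Suppose that $m_0>\frac12$. Then there is $\sigma_1>\max(\sigma,a_1)$ such
that $\abs{\mathcal B(\sigma_1+it)}\leq t^{-1/2}$ for large~$t$. Since
$RZ/\mathcal B\in\mathcal H^2_\sigma$, we obtain
\[ \int_1^\infty\abs{Z(\sigma_1+it)}^2\,\frac{\rd t}t<\infty. \]
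But $t\mapsto Z(\sigma_1+it)$ is the Fourier transform of a finite measure,
which has an atom because $V$ has a jump. By Wiener's theorem,
$T^{-1}\int_T^{2T}\abs{Z(\sigma_1+it)}^2\,\rd t$ tends to the sum of the
squares of the masses of the atoms, which is positive. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.lower}]
We may assume that $\theta_2<a_{1/2}$; let $\theta_2<\sigma<a_{1/2}$. By
Lemma~\ref{lem.hardy} and~\eqref{eq.first}, $G$ extends meromorphically to
$\Re(s)>\max(\sigma,a_0)$. By Proposition~\ref{prop.factor} and
Lemma~\ref{lem.poles}, it has finitely many poles in $\Re(s)\geq a_{1/2}$.
As $Z_S$ is holomorphic there, \eqref{eq.first} shows that
Proposition~\ref{prop.blaschke} applies with $\cB=\cA_{1/2}$. For
$\alpha\in\cA_{1/2}$, one has
$\frac12-s_\alpha(\sigma)=\lambda_\alpha(a_{1/2}-\sigma)$. Hence
$h(a_{1/2}-\sigma)\leq1$.
\end{proof}

\subsection{The mean square}

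We now prove Theorem~\ref{th.square}. Let
$\cB=\{\alpha\,;\,s_\alpha(\beta)<\frac12\}$. By hypothesis,
$\Lambda_\alpha=1$ for $\alpha\in\cB$. We thus have
\begin{equation}\label{eq.second}
 Z(s)=Z_S(s)\,\Phi_1(s)\prod_\alpha\zeta_{F_\alpha}(s_\alpha)
      \prod_j\zeta_{K_j}(s_{C_j})^{e_j},
\end{equation}
where $\Phi_1(s)=\Phi(s)\prod_{\alpha\notin\cB}\Lambda_\alpha(s_\alpha+1)$.
Since $\beta\geq a_*$, the Euler product~$\Phi_1$ converges uniformly on
$\Re(s)\geq\beta+\eta$, for every $\eta>0$, and $\Phi_1^{\pm1}$ is bounded
there. For the same reason, $\Re(s_{C_j})>\frac12$ when $\Re(s)>\beta$.

\begin{proof}[Proof of a)]
By (ERH), the right-hand side of~\eqref{eq.second} is meromorphic for
$\Re(s)>\beta$, with poles only where some $s_\alpha$ or $s_{C_j}$
equals~$1$. Let $\sigma>\beta$. For $\Re(s)\geq\sigma$ and
$\abs{\Im s}\geq1$, we have $Z(s)\ll\abs{\Im s}^{\mu(\sigma)+\eps}$, and
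$\mu(\sigma)<\frac12$. Let $P$ be the sum of the polar parts of $Z(s)/s$ in
$\Re(s)>\beta$. Then $Z(s)/s-P(s)\in\mathcal H^2_\sigma$.

Now $P$ is the Mellin transform on $[1,\infty)$ of the sum $M(x)$ of the
residues of $Z(s)x^s/s$ at these poles. By the Paley--Wiener theorem and
the injectivity of the Mellin transform, $V-M$ belongs to
$L^2(x^{-2\sigma-1}\rd x)$. Hence $\theta_2\leq\beta$. Plancherel's formula
gives
\begin{equation}\label{eq.plancherel}
 \int_1^\infty\abs{V(x)-M(x)}^2x^{-2\sigma}\,\frac{\rd x}x
 =\frac1\pi\int_0^\infty
  \Big|\frac{Z(\sigma+it)}{\sigma+it}-P(\sigma+it)\Big|^2\,\rd t.
\end{equation}
\end{proof}

\begin{proof}[Proof of b)]
Suppose that $\theta_2<\sigma<\beta$. For $\alpha\in\cB$, the nontrivial
zeros of $\zeta_{F_\alpha}(s_\alpha)$ lie in $\Re(s)>\beta$, where the other
factors of~\eqref{eq.second} have finitely many poles.
Proposition~\ref{prop.blaschke} gives
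$\sum_{\alpha\in\cB}n_\alpha(\frac12-s_\alpha(\sigma))\leq\frac12$. But this
sum is strictly larger than $\mu(\beta)=\frac12$.
\end{proof}

\begin{proof}[Proof of c)]
Under the additional hypotheses, the properties of~\eqref{eq.second}
stated above persist slightly to the left of~$\beta$. So $Z$ is meromorphic
near $\Re(s)\geq\beta$, with finitely many poles, all real.
Formula~\eqref{eq.plancherel} remains valid for $\sigma>\beta$ if we
include in~$M$ and~$P$ the possible pole at~$\beta$, so that $M=M_\beta$.

Choose an interval $J=[\beta,\beta+\eta]$ on which $s_\alpha<\frac12$ for
$\alpha\in\cB$. On~$J$ we have $\mu(\sigma)=\frac12-h'(\sigma-\beta)$, with
$h'=\sum_{\alpha\in\cB}n_\alpha\lambda_\alpha$. Apply~\eqref{eq.fe} to the
factors of~\eqref{eq.second} indexed by~$\cB$. For $\sigma\in J$ and
$t\geq1$, we get
\[ \abs{Z(\sigma+it)}^2=\gamma(\sigma)\,t^{2\mu(\sigma)}
   \abs{\Psi(\sigma,t)}^2\,(1+\rO(1/t)), \]
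where $\gamma$ is continuous and positive, and
\[ \Psi(\sigma,t)=Z_S(\sigma+it)\,\Phi_1(\sigma+it)\,\Pi(\sigma,t). \]
Here $\Pi$ is a finite product of functions
$\zeta_K(u(\sigma)+i\lambda t)^{\pm1}$, with $\lambda>0$ and $u$ an affine
function which is $>\frac12$ on~$J$.

We use the algebra~$\mathscr P$ and the seminorms $\norm\cdot_p$
of~\S\ref{ss.means}. The function~$\Phi_1$ belongs to~$\mathscr P$, being a
uniform limit of trigonometric polynomials. So do $Z_S$ and $\Pi^{\pm1}$,
by Lemmas~\ref{lem.wiener} and~\ref{lem.carlson}. Hence
$T^{-1}\int_1^T\abs\Psi^2\,\rd t$ converges uniformly on~$J$ to a
continuous function~$m(\sigma)$. Put $\xi=2h'(\sigma-\beta)$. Integration
by parts gives
\[ \int_1^\infty t^{2\mu(\sigma)-2}\abs{\Psi(\sigma,t)}^2\,\rd t
   =\int_1^\infty t^{-1-\xi}\abs{\Psi(\sigma,t)}^2\,\rd t
   =\frac{m(\beta)+\mathrm o(1)}\xi\qquad(\sigma\to\beta^+). \]
In~\eqref{eq.plancherel}, the range $t\leq1$ contributes $\rO(1)$, and $P$
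has a bounded $L^2$-norm on $t\geq1$. Therefore
\[ \int_1^\infty\abs{V(x)-M_\beta(x)}^2x^{-2\sigma}\,\frac{\rd x}x
   =\frac{C+\mathrm o(1)}{2(\sigma-\beta)},\qquad
   C=\frac{\gamma(\beta)m(\beta)}{\pi h'}. \]
The Hardy--Littlewood--Karamata theorem \cite[\S7.12]{tit} states that if
$f\geq0$ and $\int_0^\infty f(y)e^{-\delta y}\,\rd y=(C+\mathrm o(1))/\delta$
as $\delta\to0^+$, then $\int_0^Tf=(C+\mathrm o(1))T$. With $x=e^y$, it
shows that the limit in the theorem exists and equals~$C$.

If the height has no plateau, then $\nu$ has no atom, so $\norm{Z_S}_4=0$
by Lemma~\ref{lem.wiener}, and $m(\beta)=0$ by H\"older's inequality.
Conversely, suppose that $m(\beta)=0$. Since
$Z_S=\Psi\cdot\Phi_1^{-1}\Pi^{-1}$ and $\norm{\Phi_1^{-1}\Pi^{-1}}_2<\infty$,
the Cauchy--Schwarz inequality shows that $\abs{Z_S(\beta+it)}$ has mean
value~$0$. So does its square, as $Z_S$ is bounded. By Wiener's theorem,
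$\nu$ has no atom.
\end{proof}

\section{Examples}\label{sec.examples}

\subsection{Wonderful compactifications}

Let $X$ be the wonderful compactification of a split semisimple group of
adjoint type. The $D_\alpha$ are rational and indexed by the simple roots.
Write the sum of the positive roots as $\sum m_\alpha\alpha$. The Haar
measure corresponds to $D=\sum(m_\alpha+1)D_\alpha$ \cite[\S5.3]{CLT}, so
that $s_\alpha=\lambda_\alpha s-m_\alpha$. For any
$L=\sum\lambda_\alpha D_\alpha$ with $\lambda_\alpha>0$, we find
\[ a_1=\max_\alpha\frac{m_\alpha+1}{\lambda_\alpha},\qquad
   a_{1/2}=\max_\alpha\frac{m_\alpha+1/2}{\lambda_\alpha}, \]
and $\beta$ is the solution of
\[ \sum_\alpha\max\big(0,m_\alpha+\tfrac12-\lambda_\alpha\beta\big)
   =\frac1{2[F:\Q]}. \]
All our theorems apply. They sharpen the volume asymptotics
of~\cite{GMO,STBT}.

\subsection{Products of lines and the divisor problem}

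Let $F=\Q$, $k\geq2$, $X=(\P^1)^k$, $U=\mathbf A^k$, $L=\Delta$ and
$D=2\Delta$. Take the additive Haar measure and the height
$\prod_v\prod_j\max(1,\abs{x_j}_v)$, which has a plateau. Up to a constant,
\[ Z(s)=\zeta(s-1)^k\Big(\frac s{(s-1)\zeta(s)}\Big)^k,\qquad
   a_{1/2}=\frac32,\qquad\beta=\frac32-\frac1{2k}. \]
The second factor and its inverse are Mellin transforms of measures, and
converge absolutely for $\Re(s)>1$. By convolution and partial summation,
$\theta_\infty=1+\alpha_k$, where $\alpha_k$ is the exponent of the Piltz
divisor problem. The equality $\theta_\infty=\beta$ is thus the conjecture
$\alpha_k=\frac12-\frac1{2k}$. Moreover, the bounds $\alpha_k\leq\frac12$,
for all~$k$, are equivalent to the Lindel\"of hypothesis
\cite[Theorem~13.4]{tit}. So assertion~b) of Theorem~\ref{th.volume}
implies that hypothesis.

\subsection{The multiplicative group and the Riemann hypothesis}

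Let $F=\Q$, $X=\P^1$ and $L=D=[0]+[\infty]$. Take the Haar measure and the
height $\prod_v\max(\abs x_v,\abs x_v^{-1})$. Then $\beta=\frac14$ and
$Z(s)$ is proportional to $\zeta(s)^2/(s\,\zeta(2s))$. Assertion~a) of
Theorem~\ref{th.square} for this example implies the Riemann hypothesis.
Indeed, let $\rho$ be a zero with $\Re(\rho)>\frac12$ and least positive
ordinate. As $\rho/2$ is not a pole of~$Z$, it is a zero of~$\zeta$. Then
$1-\bar\rho/2$ is a zero with real part $>\frac12$ and a smaller positive
ordinate, a contradiction.

\subsection{Curves and Hasse--Weil L-functions}

Let $X$ be a curve of positive genus and let $\Delta=D_\alpha$ be a rational
point. Theorems~\ref{th.volume} and~\ref{th.lower} apply, whereas the
adelic results of~\cite{CLT} do not. Here $a_*=a_0$, and
Proposition~\ref{prop.factor} reads
\[ Z(s)=Z_S(s)\,\Phi(s)\,\zeta_F(s_\alpha)\,\rL^S(s_\alpha+1,\rH^1). \]
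If $\theta_2<a_{1/2}$, then Lemma~\ref{lem.hardy} shows that
$\rL^S(z,\rH^1)$ extends meromorphically to a half-plane
$\Re(z)>\frac32-\delta$, with $\delta>0$. To our knowledge, this is open
for general curves.

\appendix
\section{Tauberian and mean value theorems}

\subsection{A Tauberian theorem}

The following statement goes back to Landau; see~\cite{PTZ}. We include a
proof which allows exponents of either sign.

\begin{prop}\label{prop.tauber}
Let $V$ be a nondecreasing function which vanishes on $(0,1)$, such that
$Z(s)=\int x^{-s}\,\rd V(x)$ converges for $\Re(s)>a$. Let $\theta<a$ and
$k\geq0$. Assume that $Z$ extends meromorphically to $\Re(s)>\theta$ with
finitely many poles and that, for every $\eps>0$, one has
$Z(s)\ll\abs{\Im s}^{k+\eps}$ when $\Re(s)\geq\theta+\eps$ and
$\abs{\Im s}$ is large. Let $M(B)$ be the sum of the residues of
$Z(s)B^s/s$ in $\Re(s)>\theta$. Then, for every $\eps>0$,
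\[ V(B)=M(B)+\rO\big(B^{a-(a-\theta)/(1+k)+\eps}\big). \]
\end{prop}

\begin{proof}
Let $\phi\geq0$ be a smooth function of integral~$1$ supported in $[-1,1]$,
and let $\hat\phi(z)=\int\phi(y)e^{zy}\,\rd y$. For $T\geq1$, set
$V_T(B)=\int\phi(y)V(Be^{y/T})\,\rd y$, and define $M_T$ likewise. For
$c>\max(a,0)$,
\[ V_T(B)=\frac1{2\pi i}\int_{\Re(s)=c}Z(s)\,\hat\phi(s/T)\,B^s\,\frac{\rd s}s. \]
The function $\hat\phi$ decays rapidly in vertical strips. Moving the line
of integration to $\Re(s)=\theta+\eps$, with $\eps$ small, we obtain
$V_T(B)=M_T(B)+\rO(B^{\theta+\eps}T^{k+\eps})$. Now
\[ V_T(Be^{-1/T})\leq V(B)\leq V_T(Be^{1/T}). \]
Moreover, $xM'(x)$ is the sum of the residues of $Z(s)x^s$, hence is
$\rO(x^{a+\eps})$. It follows that
$V(B)-M(B)\ll B^{a+\eps}/T+B^{\theta+\eps}T^{k+\eps}$. We choose
$T=B^{(a-\theta)/(1+k)}$.
\end{proof}

\subsection{Mean values with a parameter}\label{ss.means}

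Let $J$ be a compact interval. For a continuous function~$\psi$ on
$J\times[1,\infty)$ and $1\leq p<\infty$, set
\[ \norm\psi_p=\limsup_{T\to\infty}\ \sup_{\sigma\in J}
   \Big(\frac1T\int_1^T\abs{\psi(\sigma,t)}^p\,\rd t\Big)^{1/p}. \]
A \emph{trigonometric polynomial} is a finite sum
$\sum a_k(\sigma)e^{i\xi_kt}$, with $\xi_k\in\R$ and $a_k$ continuous. Let
$\mathscr P$ be the set of functions which, for every~$p$, are limits of
trigonometric polynomials for $\norm\cdot_p$. By H\"older's inequality,
$\mathscr P$ is an algebra, stable under complex conjugation. If
$\psi\in\mathscr P$, then $T^{-1}\int_1^T\psi(\sigma,t)\,\rd t$ converges
uniformly on~$J$ to a continuous function, since this holds for
trigonometric polynomials.

The next two lemmas are uniform versions of theorems of Wiener and of
Carlson.

\begin{lemm}\label{lem.wiener}
Let $\nu$ be a positive measure on $[0,\infty)$ such that
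$\psi(\sigma,t)=\int e^{-(\sigma+it)y}\,\rd\nu(y)$ converges absolutely for
$\sigma\in J$. Then $\psi\in\mathscr P$. If $\nu$ has no atom, then
$\norm\psi_p=0$ for all~$p$.
\end{lemm}

\begin{proof}
The atoms contribute a uniformly convergent series, so we may assume that
there are none. With $\sigma_0=\min J$, we have
\[ \frac1T\int_1^T\abs\psi^2\,\rd t\leq
   \iint\min\Big(1,\frac2{T\abs{y-y'}}\Big)e^{-\sigma_0(y+y')}\,
   \rd\nu(y)\,\rd\nu(y'). \]
The diagonal has measure~$0$, so this tends to~$0$ by dominated
convergence. We conclude because $\psi$ is bounded.
\end{proof}

\begin{lemm}\label{lem.carlson}
Let $f(z)=\sum a_mm^{-z}$, with $a_m\ll m^\eps$ for all $\eps>0$. Assume
that $f$ extends meromorphically to $\Re(z)>\frac12$, with no pole other
than $z=1$, and that $f(z)\ll\abs{\Im z}^\eps$ for
$\Re(z)\geq\frac12+\eps$ and $\abs{\Im z}\geq1$, for all $\eps>0$. Let
$\lambda>0$ and let $u\colon J\to(\frac12,\infty)$ be continuous. Then
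$f(u(\sigma)+i\lambda t)$ belongs to~$\mathscr P$.
\end{lemm}

\begin{proof}
We first show that, uniformly for $u$ in a compact subset of
$(\frac12,\infty)$,
\begin{equation}\label{eq.carlson}
 \frac1T\int_1^T\abs{f(u+it)}^2\,\rd t\longrightarrow\sum\abs{a_m}^2m^{-2u}.
\end{equation}
The range $t\leq\sqrt T$ is negligible. For $z=u+it$ with
$\sqrt T\leq t\leq T$, move the line of integration slightly to the left
of~$0$ in
\[ \sum a_mm^{-z}e^{-m/\sqrt T}
   =\frac1{2\pi i}\int_{\Re(w)=2}f(z+w)\,\Gamma(w)\,T^{w/2}\,\rd w. \]
The pole at $w=1-z$ contributes an exponentially small term. Hence the
left-hand side is $f(z)+\rO(T^{-\delta})$, for some $\delta>0$. By the
Montgomery--Vaughan theorem~\cite{MV}, the integral of
$\abs{\sum b_mm^{-it}}^2$ over an interval of length~$T'$ is
$\sum\abs{b_m}^2(T'+\rO(m))$. This gives~\eqref{eq.carlson}.

Let $f_r=\sum_{m\leq r}a_mm^{-z}$ and let $k\geq1$ be an integer. The series
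$(f-f_r)^k$ satisfies the hypotheses of the lemma. Its coefficients vanish
for $m\leq r$ and are $\rO(m^\eps)$ uniformly in~$r$. Applying
\eqref{eq.carlson} to it, we see that $\norm{f-f_r}_{2k}\to0$ when
$r\to\infty$.
\end{proof}

\end{document}
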